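\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Bk}{B_{(\kappa)}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tX}{\widetilde X}

\title[Processor Sharing Queues with Redundancy]{The Stability Region of Processor Sharing Queues with Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider processor sharing servers fed by a Poisson stream of jobs. Each job is replicated on a set of servers and leaves as soon as one replica, or more generally a prescribed number of replicas, is finished. The topology, the server speeds and the joint distribution of the replica sizes are arbitrary. Stability is shown to be governed by the spectral radius $\rho$ of an explicit monotone homogeneous map. If $\rho<1$, the system is positive recurrent and the queue lengths have exponential moments, although only a first moment is assumed on the sizes. If $\rho>1$, some queues grow linearly, and the growth rates form the maximal solution of a fixed point equation. For processor sharing, this answers a question and proves a conjecture of Anton, Ayesta, Jonckheere and Verloop.
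\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Processor Sharing and Redundancy}
A common way to reduce latency in a computer cluster is to send copies of a job to several servers and to cancel the other copies when the first one finishes. In coded storage systems a request is likewise complete when $\kappa$ of its pieces have been read, see Joshi \emph{et al.}~\cite{JLS}. The service given to a cancelled replica is lost, and the amount lost depends on the congestion at all the servers involved. The load of a server is therefore not known in advance, and even the stability region is hard to find.

Under the First Come First Served (FCFS) discipline with independent exponential replicas, the stationary distribution has a product form. The system is stable exactly when no group of servers is overloaded by the jobs confined to it, see Gardner \emph{et al.}~\cite{Gardner} and Bonald and Comte~\cite{BC}.

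Less is known for Processor Sharing (PS). Anton \emph{et al.}~\cite{AAJV1} study the symmetric model, in which each job goes to $d$ servers drawn uniformly among identical ones. For exponential sizes they show that independent replicas cost no capacity, whereas identical replicas divide it by $d$. Raaijmakers \emph{et al.}~\cite{RBB} use fluid limits to find the threshold of the symmetric model for a general joint distribution of the sizes. Arbitrary topologies and speeds are treated by Anton \emph{et al.}~\cite{AAJV2}, for identical replicas with light-tailed sizes.

The survey~\cite{Survey} conjectures that, for independent exponential replicas on an arbitrary topology, every work conserving discipline that does not discriminate between job types is stable in the same region as FCFS. It also asks for the stability condition when the sizes are not exponential. To our knowledge both questions have remained open for PS.

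Our starting point is the analysis by Gromoll, Robert and Zwart~\cite{GRZ} of a single overloaded PS queue with impatient jobs; see Loeser~\cite{Loeser} for a recent multiclass version. That queue also wastes service. In place of the workload, \cite{GRZ} uses the cumulative service per job, which determines for every past arrival whether it is still present. The resulting equation is monotone. This yields a maximal solution and traps the upper and lower limits of the fluid queue length at the root of $z=\lambda\BE[\min(zB,D)]$, where $B$ is the size of a job and $D$ its patience. We carry this idea over to redundancy by viewing a replica as an impatient job whose patience runs out on the service clocks of the other servers.

\subsection*{Results of the Paper}
Suppose that the queue lengths were frozen at the values $z=(z_1,\dots,z_K)$. A job with replica sizes $B_j$ on a set $C$ of servers would then stay for a time $\min_{j\in C}z_jB_j$, and the mean number of replicas at server $i$ would be
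\[
T_i(z)=\lambda\,\BE\Big[1_{\{i\in C\}}\min_{j\in C}z_jB_j\Big].
\]
We prove that the system is stable if
\[
\rho=\inf_{z>0}\max_i T_i(z)/z_i
\]
is less than $1$, and transient if it is greater than $1$. The same holds for jobs that need $\kappa$ finished replicas. The only assumption is that a job alone in the system has a finite mean response time, which is necessary for stability. For $\rho<1$ we obtain explicit exponential bounds on the queue lengths and on the slowdown of a job. For $\rho>1$ we find the almost sure growth rate of every queue. At $\rho=1$ we show that the queues grow sublinearly, but we do not decide recurrence.

Evaluating $\rho$ gives the PS case of the conjecture of~\cite{Survey}, and extends it to coded jobs and to sizes that are new worse than used in expectation. It also gives the stability regions of~\cite{AAJV1,AAJV2,RBB} for the stochastic system, without any restriction on the tails. For the symmetric model we bound the mean queue length uniformly in the number of servers and in the size distribution.

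Comparing the system with one in which all replicas are served at the rate of the longest or the shortest queue is a device of~\cite{AAJV1,AAJV2,RBB}. Two further ingredients are needed here. The queues are weighted by a vector that comes from nonlinear Perron--Frobenius theory~\cite{LN}. The dominating system is then studied directly in its service clock, with no fluid limit, so that heavy tails do no harm. This time change is classical for a single PS queue, where it produces a branching process (Grishechkin~\cite{Gri}). Here it produces a nonlinear Hawkes process, of the kind studied by Br\'emaud and Massouli\'e~\cite{BM}. Our equation for the growth rates extends that of Jean-Marie and Robert~\cite{JMR} for a single queue; Borst \emph{et al.}~\cite{BEZ} study a related equation for bandwidth sharing networks.

\subsection*{Organization}
Section~\ref{s.model} contains the model and the main theorems. The maps that govern stability and growth are studied in Section~\ref{s.prop}, and $\rho$ is evaluated for several classes of systems in Section~\ref{s.appl}. Section~\ref{s.stab} proves stability and the moment bounds. Section~\ref{s.growth} identifies the growth rates.

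\section{Model Description and Results}\label{s.model}

Inequalities between vectors, and the maximum $\vee$, are taken coordinatewise. We write $z>0$ when all coordinates of $z$ are positive, $|z|=\max_i|z_i|$, and $\one=(1,\dots,1)$.

\subsection{Stochastic model}
There are $K$ servers. Each works at unit rate and shares this rate equally among the replicas that it holds. Jobs arrive at the points $0<U_1<U_2<\cdots$ of a Poisson process $E(\cdot)$ of rate $\lambda>0$. They carry i.i.d.\ marks $\xi_1,\xi_2,\dots$ with distribution $\vartheta$, independent of the arrival times. A generic mark is $\xi=(C,\kappa,B)$, where
\begin{itemize}
\item $C\subset\{1,\dots,K\}$ is the nonempty set of servers that receive a replica;
\item $B=(B_j)_{j\in C}$, and $B_j\in(0,\infty)$ is the processing time required by the replica at server $j$;
\item $\kappa\in\{1,\dots,\#C\}$ is the number of replicas that must be finished.
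\end{itemize}
A finished replica leaves its server. When $\kappa$ replicas are finished the job leaves, and its other replicas are removed. Ordinary redundancy is the case $\kappa=1$.

The distribution $\vartheta$ is arbitrary, so server speeds and job types can be included in it. Let $\Bk$ be the $\kappa$th smallest of the $B_j$, $j\in C$. We assume throughout that
\begin{equation}\label{e.moment}
\BE[\Bk]<\infty .
\end{equation}
Every job stays for at least $\Bk$. The number of jobs thus dominates that of an $M/G/\infty$ queue, and it tends to infinity in probability if \eqref{e.moment} fails.

\subsection*{Initial condition}
At time $0$ the system holds finitely many jobs with arbitrary marks. They are treated as having arrived at time $0$.

\subsection*{Time Evolution of the Queues}
Let $Z_i(t)$ be the number of replicas at server $i$ at time $t$, taken right continuous. The cumulative service per replica at server $j$ is
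\[
S_j(s,t)=\int_s^t\frac{\dd u}{Z_j(u)\vee1},\qquad 0\le s\le t .
\]
A job with mark $\xi$ that arrived at time $s$ has a replica at server $i$ at time $t\ge s$ if and only if
\begin{equation}\label{e.present}
i\in C,\qquad S_i(s,t)<B_i,\qquad \#\{j\in C:S_j(s,t)\ge B_j\}<\kappa .
\end{equation}
What remains of a job is again a mark: its unfinished replicas, the number of them still needed, and their residual sizes. The state $\Z(t)$ is the finite point measure formed by these residual marks. It is a Markov process.

\subsection{The load map}
For $z\in\Rp^K$ and a mark $\xi$, put $\tau_i(z)=0$ if $i\notin C$, and otherwise
\begin{equation}\label{e.tau}
\tau_i(z)=\min\big\{z_iB_i,\ \text{the $\kappa$th smallest of $(z_jB_j)_{j\in C}$}\big\}.
\end{equation}
This is the time that the replica would spend at server $i$ if the queue lengths were frozen at $z$. Define
\begin{equation}\label{e.TPsi}
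T_i(z)=\lambda\BE[\tau_i(z)],\qquad \Psi_i(z)=\lambda\BE\big[1-e^{-\tau_i(z)}\big],
\end{equation}
and
\begin{equation}\label{e.rho}
\rho=\inf_{z>0}\ \max_{1\le i\le K}\frac{T_i(z)}{z_i}.
\end{equation}
Since $\rho$ is proportional to $\lambda$, the condition $\rho<1$ is a threshold on the arrival rate.

\subsection{Main results}

\begin{thm}\label{t.stable}
Suppose that $\rho<1$. From every initial state the system empties in finite mean time, and its busy periods have a finite mean. The process $\Z(\cdot)$ has a unique stationary distribution $\pi$, and the law of $\Z(t)$ converges to $\pi$ in total variation.
\end{thm}

Let $V(\xi)$ be the response time of a job with mark $\xi$ that finds the system distributed according to $\pi$.

\begin{thm}\label{t.bounds}
Suppose that $\rho<r<1$, and choose $z$ with $\min_iz_i=1$ and $T(z)\le rz$. Put
\[
\theta=\frac{(1-r)^2}{4},\qquad \Gamma=\frac{16\,K^{2/(1-r)}}{(1-r)^2}.
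\]
Then, for every mark $\xi$,
\[
\BE_\pi\Big[\exp\Big(\frac\theta2\max_i\frac{Z_i}{z_i}\Big)\Big]\le\Gamma
\qquad\text{and}\qquad
\BE\Big[\exp\Big(\frac{\theta\,V(\xi)}{2|z|\Bk}\Big)\Big]\le\Gamma .
\]
\end{thm}

Because $V(\xi)\ge\Bk$, the stationary response time has exactly the same finite moments as $\Bk$. The last theorem holds for every value of $\rho$.

\begin{thm}\label{t.growth}
The equation $g=\Psi(g)$ has a maximal solution $g^*$ in $\Rp^K$, and $g^*\ne0$ if and only if $\rho>1$. For every initial state,
\[
\lim_{t\to\infty}Z(t)/t=g^*\qquad\text{almost surely.}
\]
In particular, if $\rho>1$ the system is transient and has no stationary distribution.
\end{thm}

Theorems~\ref{t.stable} and~\ref{t.bounds} are proved in Section~\ref{s.stab}, and Theorem~\ref{t.growth} in Sections~\ref{s.max} and~\ref{s.growth}.

\section{Some Properties of the Fixed Point Equations}\label{s.prop}

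Each $\tau_i$ is continuous and nondecreasing on $\Rp^K$, and
\begin{equation}\label{e.hom}
\tau_i(az)=a\tau_i(z)\quad(a\ge0),\qquad \tau_i(z)\le|z|\Bk .
\end{equation}
By \eqref{e.moment} and dominated convergence, $T$ and $\Psi$ are finite, continuous and nondecreasing, and $T(az)=aT(z)$. All our comparisons rest on the following link between $\tau_i$ and the dynamics.

\begin{lem}\label{l.frozen}
Consider a job that arrives at time $s\le t$. Let $z\in\Rp^K$, and let $m(\cdot)$ be a positive function with $w=\int_s^t\dd u/m(u)<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $z>0$ and $Z(u)\vee\one\le m(u)z$ for $u\in[s,t)$. If the job has a replica at server $i$ at time $t$, then $w<\tau_i(z)$.
\item[(b)] Suppose that $Z(u)\vee\one\ge m(u)z$ for $u\in[s,t)$. If $w<\tau_i(z)$, then the job has a replica at server $i$ at time $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e.tau}, $w<\tau_i(z)$ if and only if
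\[
i\in C,\qquad w<z_iB_i,\qquad\#\{j\in C:w\ge z_jB_j\}<\kappa .
\]
In case (a) we have $z_jS_j(s,t)\ge w$ for all $j$, so $w\ge z_jB_j$ implies $S_j(s,t)\ge B_j$. In case (b) we have $z_jS_j(s,t)\le w$, so $S_j(s,t)\ge B_j$ implies $w\ge z_jB_j$. Both claims now follow from \eqref{e.present}.
\end{proof}

\subsection{The spectral radius}
The next statement is the Collatz--Wielandt characterization for monotone homogeneous maps, see~\cite{LN}. We include its short proof.

\begin{prop}\label{p.perron}
If $T(y)\ge ay$ for some nonzero $y\in\Rp^K$, then $a\le\rho$. There is a nonzero $v\in\Rp^K$ with $T(v)=\rho v$.
\end{prop}

\begin{proof}
Let $z>0$, and let $c=\max_jy_j/z_j>0$ be attained at $i$. Then $acz_i=ay_i\le T_i(y)\le cT_i(z)$. Hence $a\le\max_jT_j(z)/z_j$, which proves the first claim.

For $\varepsilon>0$, normalize $T(z)+\varepsilon\one$ so that its coordinates sum to $1$. This defines a continuous map of the unit simplex into itself. By Brouwer's theorem there are $z^\varepsilon>0$ in the simplex and a number $a_\varepsilon$ with $T(z^\varepsilon)+\varepsilon\one=a_\varepsilon z^\varepsilon$. By \eqref{e.rho}, $a_\varepsilon\ge\rho$. Summing the coordinates shows that $a_\varepsilon$ stays bounded as $\varepsilon\downarrow0$. A limit point gives $v$ in the simplex and $a\ge\rho$ with $T(v)=av$, and $a=\rho$ by the first claim.
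\end{proof}

\subsection{A Maximal Solution}\label{s.max}
For $x>0$ and $0<c<1$ we have $c(1-e^{-x})<1-e^{-cx}$ and $1-e^{-x}<x$. With \eqref{e.hom} this gives
\begin{equation}\label{e.strict}
\Psi_i(cg)>c\Psi_i(g)\quad\text{and}\quad T_i(g)>\Psi_i(g)\qquad\text{whenever }\Psi_i(g)>0 .
\end{equation}

\begin{prop}\label{p.max}
There is a solution $g^*$ of $g=\Psi(g)$ with the following properties, where $g\in\Rp^K$.
\begin{enumerate}
\item[(a)] If $g\le\Psi(g)$, then $g\le g^*$.
\item[(b)] If $g\ge\Psi(g)$, and $g_i>0$ whenever $g^*_i>0$, then $g\ge g^*$.
\item[(c)] $g^*\neq0$ if and only if $\rho>1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g^0=\lambda\one$ and $g^{k+1}=\Psi(g^k)$. Since $\Psi\le\lambda\one$ and $\Psi$ is monotone and continuous, $g^k$ decreases to a fixed point $g^*$. If $g\le\Psi(g)$, then $g\le g^k$ for all $k$ by induction. This proves (a).

Let $A=\{i:g_i^*>0\}$. In (b) we may assume that $A\neq\emptyset$. Let $c=\min_{i\in A}g_i/g_i^*>0$. If $c<1$, then \eqref{e.strict} gives $g_i\ge\Psi_i(cg^*)>cg^*_i$ for every $i\in A$, contrary to the definition of $c$.

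If $g^*\neq0$, then $T_i(g^*)>g^*_i$ on $A$ by \eqref{e.strict}, so $\rho>1$ by Proposition~\ref{p.perron}. Conversely, let $\rho>1$ and $T(v)=\rho v$ with $v\ne0$. As $\delta\downarrow0$, $\Psi(\delta v)/\delta\to T(v)=\rho v$. Thus $\Psi(\delta v)\ge\delta v$ for small $\delta>0$, and $g^*\ge\delta v$ by (a).
\end{proof}

\section{Applications}\label{s.appl}

For $i\in C$ and $z_i>0$, let $D_i$ be $1/z_i$ times the $\kappa$th smallest of $(z_jB_j)_{j\in C\setminus\{i\}}$, with $D_i=\infty$ if $\kappa=\#C$. Then $\tau_i(z)=z_i\min(B_i,D_i)$, so that
\begin{equation}\label{e.load}
T_i(z)/z_i=\lambda\BE\big[1_{\{i\in C\}}\min(B_i,D_i)\big].
\end{equation}
This is the load of a queue with impatience in which the patience $D_i$ is set by the other servers. Thus $\rho$ is the smallest possible value of the largest load, over all proportions in which the queues may stand.

For example, let $K=2$ and $\kappa=1$. Write $\rho_i=\lambda\BE[B_i;C=\{i\}]$ and $\varphi(w)=\lambda\BE[\min(B_1,wB_2);C=\{1,2\}]$. Then
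\[
\rho=\inf_{w>0}\max\{\rho_1+\varphi(w),\ \rho_2+\varphi(w)/w\}.
\]
In the rest of this section $A$ ranges over the nonempty sets of servers, and $\mu_j>0$ is the speed of server $j$.

\subsection{Completely dependent replicas}
Let $\kappa=1$ and $B_j=X/\mu_j$, where $X$ has a finite mean and may depend on $C$.

\begin{cor}
With $\nu_i(A)=\lambda\BE[X;\,i\in C\subset A]$,
\[
\rho=\max_A\ \min_{i\in A}\ \nu_i(A)/\mu_i .
\]
\end{cor}

\begin{proof}
Write $z_j=\mu_jw_j$, so that $T_i(z)=\lambda\BE[X1_{\{i\in C\}}\min_{j\in C}w_j]$. If $w$ is the indicator of $A$, then $T_i(z)=\nu_i(A)$ for $i\in A$. Proposition~\ref{p.perron} gives $\rho\ge\min_{i\in A}\nu_i(A)/\mu_i$. If instead $z\neq0$ satisfies $T(z)=\rho z$ and has support $A$, then $\rho\mu_iw_i=T_i(z)\le w_i\nu_i(A)$ for all $i\in A$. This gives the reverse inequality.
\end{proof}

This is a closed form for the threshold that is computed recursively in~\cite{AAJV2}. By Theorem~\ref{t.stable} it is valid for every size distribution with a finite mean.

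\subsection{Independent replicas}
Suppose that, given $(C,\kappa)$, the $B_j$ are independent with means $1/\mu_j$. A job needs at least $(\kappa-\#(C\setminus A))^+$ replicas to be finished by servers of $A$. Define
\[
\rho_0=\max_A\frac{\lambda\,\BE\big[(\kappa-\#(C\setminus A))^+\big]}{\sum_{i\in A}\mu_i}.
\]
A positive random variable $X$ is \emph{new worse than used in expectation} (NWUE) if $\BE[(X-x)^+]\ge\BE[X]\BP(X>x)$ for all $x\ge0$. It is NBUE if the reverse inequality holds for all $x\ge0$.

\begin{cor}
If all the conditional distributions of the $B_j$ are NWUE, then $\rho\le\rho_0$. If they are all NBUE, then $\rho\ge\rho_0$. If they are exponential, then $\rho=\rho_0$.
\end{cor}

\begin{proof}
Condition on $(C,\kappa)$. In the NWUE case $\mu_i\BE[\min(B_i,x)]\le\BP(B_i\le x)$. The left side is continuous in $x$, so it is also at most $\BP(B_i<x)$, for all $x\in[0,\infty]$. Let $v\neq0$ satisfy $T(v)=\rho v$ and have support $A$. Since $D_i$ is independent of $B_i$, \eqref{e.load} at $z=v$ gives
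\[
\rho\sum_{i\in A}\mu_i\le\lambda\BE\big[\#\{i\in C\cap A:B_i<D_i\}\big].
\]
List $C$ in nondecreasing order of $v_jB_j$. The elements of $C\setminus A$ come first, and every $i$ counted on the right is among the first $\kappa$. The count is therefore at most $(\kappa-\#(C\setminus A))^+$, and $\rho\le\rho_0$.

In the NBUE case $\mu_i\BE[\min(B_i,x)]\ge\BP(B_i\le x)$. For any $z>0$ and any $A$,
\[
\Big(\max_j\frac{T_j(z)}{z_j}\Big)\sum_{i\in A}\mu_i\ge\lambda\BE\big[\#\{i\in C\cap A:B_i\le D_i\}\big].
\]
Each of the first $\kappa$ indices in the order of $z_jB_j$ satisfies $B_i\le D_i$, and at least $(\kappa-\#(C\setminus A))^+$ of them lie in $A$. Hence $\rho\ge\rho_0$. Exponential distributions are both NWUE and NBUE.
\end{proof}

For $\kappa=1$ and exponential replicas, PS is therefore stable on any topology as soon as
\[
\lambda\BP(C\subset A)<\sum_{i\in A}\mu_i\qquad\text{for all }A .
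\]
This is the FCFS stability condition, and the PS case of the conjecture in~\cite{Survey}. The same condition suffices for all NWUE sizes. That this type of ageing favors replication goes back to Koole and Righter~\cite{KR}, and is observed for the symmetric PS model in~\cite{RBB}.

\subsection{Symmetric systems}\label{s.sym}
Let $(X_1,\dots,X_d)$ have an arbitrary joint distribution, with $2\le d\le K$. These sizes are assigned to an ordered $d$-tuple of distinct servers, drawn uniformly and independently of the sizes. Let $\kappa\le d$ be fixed. Then $T(\one)$ is a multiple of $\one$, so \eqref{e.rho} and Proposition~\ref{p.perron} give
\[
\rho=\frac\lambda K\sum_{k=1}^d\BE\big[\min(X_k,X_{(\kappa)})\big].
\]
For $\kappa=1$ this is $\rho=\lambda d\,\BE[\min_kX_k]/K$, the threshold of~\cite{RBB}. In that case there is a bound which depends neither on $K$ nor on the shape of the distribution.

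\begin{prop}\label{p.uniform}
In the symmetric system with $\kappa=1$ and $\rho<1$,
\[
\BE_\pi[Z_i]\le\frac{d}{(1-\rho)^2},\qquad 1\le i\le K .
\]
\end{prop}

The proof is given in Section~\ref{s.unif}.

\section{Stability}\label{s.stab}

This section proves Theorems~\ref{t.stable} and~\ref{t.bounds}. Section~\ref{s.dom} constructs a dominating system in which all replicas share one service clock. Section~\ref{s.exp} bounds its exponential moments in that clock, and Section~\ref{s.regen} shows that it regenerates. Section~\ref{s.back} returns to the original system.

We use three standard facts about marked Poisson processes, see~\cite{Bremaud}. Let $f(u,\xi)$ be predictable for the filtration of the input, with values in $\{0,1\}$. Suppose that
\[
Q=\sum_{n\ge1}f(U_n,\xi_n)\qquad\text{and}\qquad H=\lambda\int_0^\infty\!\!\int f(u,\xi)\,\vartheta(\mathrm{d}\xi)\dd u
\]
are almost surely finite. Then, for $a>0$,
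\begin{equation}\label{e.poisson}
\BE[Q]=\BE[H],\qquad\BE\big[e^{aQ-(e^a-1)H}\big]\le1,\qquad\BE[(Q-H)^2]=\BE[H],
\end{equation}
the last identity under the condition $\BE[H]<\infty$.

\subsection{A dominating system}\label{s.dom}
Fix $r$, $z$ and $\theta$ as in Theorem~\ref{t.bounds}, and an integer $\ell\ge1$. Let $\tau_{n,i}$ be the value of $\tau_i(z)$ for the mark $\xi_n$. Define $N$, $M$ and $\sigma$ by
\begin{equation}\label{e.dom}
\begin{gathered}
N_i(t)=\#\{n\ge1:U_n\le t,\ \sigma(t)-\sigma(U_n)<\tau_{n,i}\},\\
M(t)=\max_i\frac{N_i(t)+\ell}{z_i},\qquad\sigma(t)=\int_0^t\frac{\dd u}{M(u)} .
\end{gathered}
\end{equation}
These equations are solved from one arrival or expiry to the next. The process $N$ is adapted, right continuous and piecewise constant. Since $\min_iz_i=1$, we have $\ell\le M(t)\le\ell+E(t)$, and $M(t)=\ell$ when $N(t)=0$. Hence $\sigma(t)\le t$, and $\sigma$ is almost surely an increasing bijection of $\Rp$.

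\begin{lem}\label{l.dom}
Suppose that the original system receives the Poisson jobs and at most $\ell$ extra jobs, which may be initial jobs or be inserted at any time. Then, for all $t\geq0$,
\[
Z(t)\vee\one\le N(t)+\ell\one\le M(t)z .
\]
Every replica of a Poisson job that is present at server $i$ at time $t$ is counted in $N_i(t)$. A job that arrives at time $s$ has left by time $t$ if $\sigma(t)-\sigma(s)\ge|z|\Bk$.
\end{lem}

\begin{proof}
Suppose that $Z\le N+\ell\one$ fails at some time. Both sides are integer valued and right continuous, so there is a first such time $t$. On $[0,t)$ we have $Z\vee\one\le Mz$. By Lemma~\ref{l.frozen}(a) with $m=M$, every replica of a Poisson job that is counted in $Z_i(t)$ is counted in $N_i(t)$. The extra jobs contribute at most $\ell$, a contradiction. The inequality thus holds at all times. The other two claims follow from Lemma~\ref{l.frozen}(a) and \eqref{e.hom}.
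\end{proof}

\subsection{Exponential moments in the service clock}\label{s.exp}
Let $\gamma$ be the inverse of $\sigma$, and put $\tM(s)=M(\gamma(s))$ and $\tN(s)=N(\gamma(s))$. Each $\gamma(s)$ is a finite stopping time, and $\gamma(s)=\int_0^s\tM(v)\dd v$. Define
\[
h_i(u)=\lambda\BP(\tau_i(z)>u),\qquad\text{so that}\qquad\int_0^\infty h_i(u)\dd u=T_i(z)\le rz_i .
\]

\begin{lem}\label{l.exp}
With $p=2/(1-r)$,
\[
F:=\sup_{s\ge0}\BE\big[e^{\theta\tM(s)}\big]\le\big(Ke^{\theta\ell}\big)^p .
\]
\end{lem}

\begin{proof}
First replace $M$ in \eqref{e.dom} by its minimum with a constant $L\ge\ell$, and keep the same notation. Then $F<\infty$. Fix $s$ and $i$, and apply \eqref{e.poisson} to
\[
f(u,\xi)=1_{\{\sigma(u)\le s<\sigma(u)+\tau_i(z)\}},
\]
which is predictable because $\sigma$ is continuous and adapted. Here $Q=\tN_i(s)$, and the change of variable $v=\sigma(u)$ gives
\[
H=\int_0^sh_i(s-v)\tM(v)\dd v .
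\]
Let $a=p\theta/z_i$ and $b=e^a-1$. Write $e^{\theta Q/z_i}=(e^{aQ-bH})^{1/p}e^{bH/p}$. H\"older's inequality and \eqref{e.poisson} yield
\begin{equation}\label{e.holder}
\BE\big[e^{\theta\tN_i(s)/z_i}\big]\le\BE\big[e^{bH/(p-1)}\big]^{1-1/p}.
\end{equation}

Put $x=p\theta=(1-r)/2$. Convexity and $z_i\ge1$ give $z_i(e^{x/z_i}-1)\le e^x-1\le x(1+x)$. Since $r(3-r)\le1+r$,
\[
b\int_0^\infty h_i(u)\dd u\le rx(1+x)=x\,\frac{r(3-r)}2\le x\,\frac{1+r}2=(p-1)\theta .
\]
Therefore $bH/(p-1)=\int_0^s\theta\tM(v)\,\omega(\mathrm{d}v)$ for a deterministic measure $\omega$ of mass at most $1$. By Jensen's inequality and $F\ge1$, the expectation on the right of \eqref{e.holder} is at most $F$. Consequently
\[
\BE\big[e^{\theta\tM(s)}\big]\le e^{\theta\ell}\sum_{i=1}^K\BE\big[e^{\theta\tN_i(s)/z_i}\big]\le Ke^{\theta\ell}F^{1-1/p}.
\]
Taking the supremum over $s$ gives the bound for the truncated system, whatever the value of $L$.

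The untruncated $M$ is almost surely bounded on $[0,\gamma(s)]$. The truncated and untruncated values of $\tM(s)$ therefore agree for large $L$, and Fatou's lemma completes the proof.
\end{proof}

\subsection{Regeneration}\label{s.regen}
Let $\beta_0=0$, and let $\beta_{k+1}$ be the first time at which $N=0$ after the first arrival that follows $\beta_k$. The dominating system starts afresh at each finite $\beta_k$.

\begin{lem}\label{l.regen}
$\BE[\beta_1]<\infty$.
\end{lem}

\begin{proof}
By Lemma~\ref{l.exp}, $m_1=\sup_s\BE[\tM(s)]$ is finite. For $L>0$, the first identity in \eqref{e.poisson} shows that the number of pairs $(n,i)$ with $\sigma(U_n)\le s$ and $\sigma(U_n)+\tau_{n,i}>s+L$ has expectation
\[
\sum_i\int_0^sh_i(s+L-v)\BE[\tM(v)]\dd v\le m_1\sum_i\int_L^\infty h_i(u)\dd u .
\]
Choose $L$ so that the right side is at most $1/4$, and put $m=4m_1$. With probability at least $1/2$, there is no such pair and $\tM(s)\le m$. This event is determined at the stopping time $\gamma(s)$. Independently of it, with probability $e^{-\lambda mL}$ no job arrives in $(\gamma(s),\gamma(s)+mL]$. When both events occur, $M\le m$ on that interval, so that $\gamma(s+L)\le\gamma(s)+mL$ and $\tN(s+L)=0$. Hence
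\begin{equation}\label{e.empty}
\BP\big(\tN(s+L)=0\big)\ge\tfrac12e^{-\lambda mL}\qquad\text{for all }s\ge0 .
\end{equation}

Suppose that $\BE[\sigma(\beta_1)]=\infty$, which includes the case $\BP(\beta_1=\infty)>0$. The number of cycles of $\tN$ begun by time $s$ is then almost surely $o(s)$. Each cycle contains a single empty period, and in the clock $\sigma$ these periods are i.i.d.\ exponential with mean $1/(\lambda\ell)$. So $s^{-1}\int_0^s1_{\{\tN(v)=0\}}\dd v\to0$ almost surely, and hence in mean. This contradicts \eqref{e.empty}, and we conclude that $\BE[\sigma(\beta_1)]<\infty$.

The integral of $\tM$ over its first cycle is $\beta_1$. By the renewal reward theorem for nonnegative rewards,
\[
\frac1s\int_0^s\tM(v)\dd v\longrightarrow\frac{\BE[\beta_1]}{\BE[\sigma(\beta_1)]}\qquad\text{almost surely.}
\]
By Fatou's lemma the limit is at most $m_1$.
\end{proof}

\subsection{The original system}\label{s.back}

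\begin{proof}[Proof of Theorem~\ref{t.stable}]
Take $\ell\ge1$ at least equal to the number of initial jobs. Let $L_0$ be the largest value of $|z|\Bk$ among these jobs, with $L_0=0$ if there are none. Let $\nu$ be the first $k\ge1$ with $\sigma(\beta_k)\ge L_0$. By Lemma~\ref{l.dom} the original system is empty at time $\beta_\nu$. The increments of $\sigma(\beta_k)$ are i.i.d.\ and positive, so $\BE[\nu]<\infty$. Wald's identity and Lemma~\ref{l.regen} give $\BE[\beta_\nu]=\BE[\nu]\BE[\beta_1]<\infty$. If the initial state is empty, then $\nu=1$ and the first busy period ends by time $\beta_1$.

Thus $\Z(\cdot)$ is a regenerative process with an almost surely finite delay and a finite mean cycle length. A cycle consists of an exponential idle period and an independent busy period, so its length has a density. Such a process converges in total variation to a limit $\pi$ that does not depend on the delay, see~\cite[Chapter~VI]{Asmussen}. Since the convergence holds from every state, $\pi$ is stationary and is the only stationary distribution.
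\end{proof}

By truncation and Theorem~\ref{t.stable}, every measurable $\phi\ge0$ satisfies
\begin{equation}\label{e.cesaro}
\BE_\pi[\phi(\Z)]\le\liminf_{t\to\infty}\frac1t\int_0^t\BE[\phi(\Z(u))]\dd u .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.bounds}]
Start the system empty and take $\ell=1$. Lemma~\ref{l.exp} gives $F\le2K^p$, so that $2F/\theta\le\Gamma$. We use the substitution $v=\sigma(u)$ together with the inequalities $\sigma(t)\le t$ and $x\le(2/\theta)e^{\theta x/2}$. By Lemma~\ref{l.dom},
\[
\int_0^t\exp\Big(\frac\theta2\max_i\frac{Z_i(u)}{z_i}\Big)\dd u\le\int_0^t\tM(v)e^{\theta\tM(v)/2}\dd v\le\frac2\theta\int_0^te^{\theta\tM(v)}\dd v .
\]
The expectation of the right side is at most $\Gamma t$, and the first bound follows from \eqref{e.cesaro}.

Now fix a mark $\xi$ and put $c=|z|\Bk$. Let $V_u$ be the response time of one extra job with this mark, inserted at time $u$. The dominating system does not depend on $u$, and Lemma~\ref{l.dom} gives $V_u\le\int_0^c\tM(\sigma(u)+w)\dd w$. By Jensen's inequality and the same substitution,
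\[
\int_0^te^{\theta V_u/(2c)}\dd u\le\frac2\theta\int_0^t\frac1c\int_0^ce^{\theta\tM(v)/2}\,e^{\theta\tM(v+w)/2}\dd w\dd v .
\]
By the Cauchy--Schwarz inequality the integrand has expectation at most $F$. The second bound follows from \eqref{e.cesaro} applied to $\phi(\Z(u))=\BE[e^{\theta V_u/(2c)}\mid\Z(u)]$.
\end{proof}

\subsection{A bound uniform in the number of servers}\label{s.unif}

\begin{proof}[Proof of Proposition~\ref{p.uniform}]
We now use the clock of a single server. For each job, let $b=\min_kX_k$, and let $J$ be the server that receives the first $X_k$ equal to $b$. Then $J$ is uniform and independent of $b$; we add it to the mark. Start the system empty, write $S_j(u)=S_j(0,u)$, and let
\[
Y_j(u)=\#\{n:U_n\le u,\ J_n=j,\ S_j(U_n,u)<b_n\}.
\]
A job that is present at time $u$ has $d$ replicas and is counted in one of the $Y_j(u)$. By symmetry, $\BE[Z_j(u)]\le d\,\BE[Y_j(u)]$.

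Fix $j$ and $t>0$. Define $\tX$ on $\Rp$ by $\tX(S_j(u))=Z_j(u)\vee1$ for $u\le t$, and $\tX=0$ beyond $S_j(t)$. Let
\[
Q(v)=\#\{n:U_n\le t,\ J_n=j,\ S_j(U_n)\le v<S_j(U_n)+b_n\}.
\]
With the norms of $L^1(\Rp)$ and $L^2(\Rp)$, a change of variable gives
\[
\|\tX\|_1=t,\qquad\|\tX\|_2^2=\int_0^t(Z_j(u)\vee1)\dd u,\qquad\int_0^tY_j(u)\dd u=\int_0^\infty Q(v)\tX(v)\dd v .
\]
Put $h(u)=(\lambda/K)\BP(b>u)$, so that $\|h\|_1=\rho/d$. In \eqref{e.poisson}, the variable $H$ associated with $Q(v)$ is the convolution $h*\tX(v)$. Integrating the last identity of \eqref{e.poisson} over $v$, we get
\[
\BE\big[\|Q-h*\tX\|_2^2\big]=\BE\big[\|h*\tX\|_1\big]=\rho t/d .
\]
Young's inequality gives $\|h*\tX\|_2\le(\rho/d)\|\tX\|_2$. Let $x=\BE[\|\tX\|_2^2]/t$, which is finite because $Z_j\le E$. By the Cauchy--Schwarz inequality,
\[
x\le1+\frac dt\,\BE\int_0^tY_j(u)\dd u\le1+\rho x+\sqrt{d\rho x}.
\]
Since $2\sqrt{d\rho x}\le(1-\rho)x+d\rho/(1-\rho)$ and $d\ge2$, it follows that
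\[
x\le\frac{2(1-\rho)+d\rho}{(1-\rho)^2}\le\frac d{(1-\rho)^2}.
\]
We conclude by \eqref{e.cesaro}.
\end{proof}

\section{Limiting Growth Rates}\label{s.growth}

In view of Proposition~\ref{p.max}, only the limit in Theorem~\ref{t.growth} remains to be proved. We follow the argument of~\cite{GRZ} with upper and lower limits, and apply it to the sample paths of $Z(t)/t$. Define, coordinatewise,
\[
\overline g=\limsup_{t\to\infty}Z(t)/t,\qquad\underline g=\liminf_{t\to\infty}Z(t)/t .
\]
Both are almost surely at most $\lambda\one$. For $y\in\Rp^K$, let $\tau_{n,i}(y)$ be the value of $\tau_i(y)$ for the mark $\xi_n$, and let
\[
R^y_i(t)=\#\{n\ge1:U_n\le t<U_ne^{\tau_{n,i}(y)}\}.
\]
The points $U_ne^{\tau_{n,i}(y)}$ form a homogeneous Poisson process of rate $\lambda\BE[e^{-\tau_i(y)}]$. Thus $R_i^y$ is the difference of two Poisson counting processes, and
\begin{equation}\label{e.lln}
\lim_{t\to\infty}R^y(t)/t=\Psi(y)\qquad\text{almost surely.}
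\end{equation}

\begin{lem}\label{l.sandwich}
Almost surely, $\overline g\le\Psi(\overline g)$ and $\underline g\ge\Psi(\underline g)$.
\end{lem}

\begin{proof}
Fix a sample path on which \eqref{e.lln} holds for all rational $y$. Let $y$ be rational with $y_i>\overline g_i$ for all $i$. There is a $t_0>0$ such that $Z(u)\vee\one\le uy$ for $u\ge t_0$. Apply Lemma~\ref{l.frozen}(a) with $m(u)=u$, for which $w=\log(t/U_n)$. Every replica present at server $i$ at time $t$ that arrived after $t_0$ is then counted in $R_i^y(t)$. Only finitely many jobs arrived earlier, so $\overline g\le\Psi(y)$. Let $y\downarrow\overline g$.

Next let $y\ge0$ be rational, with $y_i<\underline g_i$ when $\underline g_i>0$ and $y_i=0$ otherwise. There is a $t_0>0$ such that $Z(u)\ge uy$ for $u\ge t_0$. By Lemma~\ref{l.frozen}(b), every job counted in $R_i^y(t)$ that arrived after $t_0$ has a replica at server $i$ at time $t$. Hence $\underline g\ge\Psi(y)$. Let $y\uparrow\underline g$.
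\end{proof}

The second inequality holds trivially if $\underline g=0$. The next lemma excludes this when $g^*\ne0$.

\begin{lem}\label{l.seed}
Almost surely, $\underline g\ge g^*/2$.
\end{lem}

\begin{proof}
Assume that $A=\{i:g_i^*>0\}$ is nonempty, and put $y=g^*/2$. Consider the event
\[
\Omega_0=\big\{R^y(t)\vee\one\ge ty\ \text{ for all }t\ge0\big\}.
\]
On $\Omega_0$ we have $Z\ge R^y$ at all times, whatever the initial state. Otherwise there would be a first time $t$ at which this fails, since both sides are integer valued and right continuous. For $u<t$ we would have $Z(u)\vee\one\ge uy$, and Lemma~\ref{l.frozen}(b) would give $Z(t)\ge R^y(t)$, a contradiction.

We show that $\BP(\Omega_0)>0$. By \eqref{e.strict} there is an $\varepsilon\in(0,1)$ with $(1-\varepsilon)\Psi_i(y)>y_i$ for all $i\in A$. Split the input at random into two independent streams with rates $(1-\varepsilon)\lambda$ and $\varepsilon\lambda$, and write $R^y=R'+R''$ accordingly. For $t\le t_0:=1/|y|$ the inequality in $\Omega_0$ is automatic. By \eqref{e.lln} for the first stream, there is a deterministic $t_1>t_0$ such that, with positive probability, $R'(t)\ge ty$ for all $t\ge t_1$.

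The second stream covers the interval $[t_0,t_1]$. Choose $\eta>0$ with $\BP(\tau_i(y)>\eta)>0$ for all $i\in A$. Only finitely many of the intervals $I_k=(e^{k\eta/2},e^{(k+1)\eta/2}]$, $k\in\mathbb{Z}$, are contained in $(t_0e^{-\eta},t_1]$. With positive probability each of them contains, for each $i\in A$, at least $t_1|y|$ arrivals of the second stream with $\tau_{n,i}(y)>\eta$. For $t\in[t_0,t_1]$ the interval $(te^{-\eta},t]$ contains one of these $I_k$, and then $R''(t)\ge ty$. The two streams are independent, so $\BP(\Omega_0)>0$.

Let $\Omega_k$ be the event $\Omega_0$ for the input after time $k$, shifted to the origin. The marked Poisson process is ergodic under the unit shift, so almost surely $\Omega_k$ occurs for some integer $k\ge0$. On $\Omega_k$, apply the first paragraph with $\Z(k)$ as initial state. It gives $Z(k+t)\vee\one\ge ty$ for all $t\geq0$, and therefore $\underline g\ge y$.
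\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.growth}]
Lemma~\ref{l.sandwich} and Proposition~\ref{p.max}(a) give $\overline g\le g^*$. Lemmas~\ref{l.sandwich} and~\ref{l.seed} and Proposition~\ref{p.max}(b) give $\underline g\ge g^*$. Hence $Z(t)/t\to g^*$ almost surely. If $\rho>1$, then $g^*\ne0$, so the number of jobs tends to infinity from every initial state and no stationary distribution exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAJV2}
E.~Anton, U.~Ayesta, M.~Jonckheere, and I.~M. Verloop, \emph{Improving the performance of heterogeneous data centers through redundancy}, Proceedings of the ACM on Measurement and Analysis of Computing Systems \textbf{4} (2020), no.~3.

\bibitem{AAJV1}
E.~Anton, U.~Ayesta, M.~Jonckheere, and I.~M. Verloop, \emph{On the stability of redundancy models}, Operations Research \textbf{69} (2021), 1540--1565.

\bibitem{Survey}
E.~Anton, U.~Ayesta, M.~Jonckheere, and I.~M. Verloop, \emph{A survey of stability results for redundancy systems}, in: Modern Trends in Controlled Stochastic Processes, Springer, 2021.

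\bibitem{Asmussen}
S.~Asmussen, \emph{Applied probability and queues}, 2nd ed., Springer, New York, 2003.

\bibitem{BC}
T.~Bonald and C.~Comte, \emph{Balanced fair resource sharing in computer clusters}, Performance Evaluation \textbf{116} (2017), 70--83.

\bibitem{BEZ}
S.~Borst, R.~Egorova, and B.~Zwart, \emph{Fluid limits for bandwidth-sharing networks in overload}, Mathematics of Operations Research \textbf{39} (2014), 533--560.

\bibitem{Bremaud}
P.~Br\'emaud, \emph{Point processes and queues: martingale dynamics}, Springer, New York, 1981.

\bibitem{BM}
P.~Br\'emaud and L.~Massouli\'e, \emph{Stability of nonlinear Hawkes processes}, Annals of Probability \textbf{24} (1996), 1563--1588.

\bibitem{Gardner}
K.~Gardner, S.~Zbarsky, S.~Doroudi, M.~Harchol-Balter, E.~Hyyti\"a, and A.~Scheller-Wolf, \emph{Queueing with redundant requests: exact analysis}, Queueing Systems \textbf{83} (2016), 227--259.

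\bibitem{Gri}
S.~Grishechkin, \emph{On a relationship between processor-sharing queues and Crump--Mode--Jagers branching processes}, Advances in Applied Probability \textbf{24} (1992), 653--698.

\bibitem{GRZ}
H.~C. Gromoll, Ph.~Robert, and B.~Zwart, \emph{Fluid limits for processor sharing queues with impatience}, arXiv preprint, 2006; Mathematics of Operations Research \textbf{33} (2008), 375--402.

\bibitem{JMR}
A.~Jean-Marie and Ph.~Robert, \emph{On the transient behavior of the processor sharing queue}, Queueing Systems \textbf{17} (1994), 129--136.

\bibitem{JLS}
G.~Joshi, Y.~Liu, and E.~Soljanin, \emph{On the delay-storage trade-off in content download from coded distributed storage systems}, IEEE Journal on Selected Areas in Communications \textbf{32} (2014), 989--997.

\bibitem{KR}
G.~Koole and R.~Righter, \emph{Resource allocation in grid computing}, Journal of Scheduling \textbf{11} (2008), 163--173.

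\bibitem{LN}
B.~Lemmens and R.~Nussbaum, \emph{Nonlinear Perron--Frobenius theory}, Cambridge University Press, 2012.

\bibitem{Loeser}
E.~Loeser, \emph{Fluid and diffusion approximation of a multiclass proportional processor sharing queue with reneging and general distributions}, arXiv:2609.06616, 2026.

\bibitem{RBB}
Y.~Raaijmakers, S.~Borst, and O.~Boxma, \emph{Stability and tail behavior of redundancy systems with processor sharing}, Performance Evaluation \textbf{147} (2021), 102195.

\end{thebibliography}
\end{document}
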